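# Global regularity for the electroneutral Nernst–Planck equations with three ionic species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three ionic species that diffuse subject to local electroneutrality and zero electric current. This is the standard model for ternary ion exchange and for two salts with a common ion. It is a cross-diffusion system with a full diffusion matrix. For arbitrary valences, diffusivities and constant fixed charge, and in every space dimension, we prove that weak solutions are smooth as long as the total concentration stays bounded and away from zero. In ternary ion exchange these bounds are automatic, so that classical solutions exist globally for data of any size and converge exponentially to equilibrium. For free electrolytes we derive the bounds under an explicit ordering condition on the diffusivities. The main step is a Liouville theorem for bounded ancient solutions.

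## 1 Introduction

An *ion exchanger* is a solid or a gel whose matrix carries a fixed electric charge, balanced by mobile ions in its pores. Such materials are used to soften water and to separate metals, and the speed of the process is often set by the interdiffusion of the mobile ions. The ions cannot diffuse independently. As soon as a fast species runs ahead, it creates an electric field that holds it back and drags the others along. The same coupling governs the diffusion of salt mixtures in water. On scales much larger than the Debye length, it is described by the Nernst–Planck equations together with two constraints: there is no net charge and no electric current [VM41, HP58].

**The model.** Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with outer normal $\boldsymbol n$. The species $i=1,2,3$ has concentration $c_i$, valence $z_i\ne0$ and diffusivity $D_i>0$, and $-f$ is the constant density of fixed charge. We study
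$$
\partial_tc_i=\nabla\cdot\big(D_i(\nabla c_i-z_ic_i\boldsymbol E)\big),\qquad
\sum_iz_ic_i=f,\qquad
\boldsymbol E=\frac{\sum_jz_jD_j\nabla c_j}{\sum_jz_j^2D_jc_j},
\tag{1.1}
$$
with the boundary and initial conditions
$$
(\nabla c_i-z_ic_i\boldsymbol E)\cdot\boldsymbol n=0\ \text{ on }\partial\Omega,\qquad c(0)=c_0 .
\tag{1.2}
$$
The formula for the field $\boldsymbol E$ says that the current vanishes. If all valences have the sign of $f$, then (1.1) is the Helfferich–Plesset model for *ternary ion exchange* [HP58, BGR74]. If $f=0$, it describes a *free electrolyte* made of two salts with a common ion [VM41].

**The regularity problem.** For two species, (1.1) reduces to a scalar diffusion equation, which has global smooth solutions. For three species it is a strongly coupled $2\times2$ system. Bounded solutions of general parabolic systems can lose continuity in finite time [SJ95], so even bounds on the concentrations do not answer the following question.

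*Do solutions of (1.1)–(1.2) with large data remain smooth for all times?*

**Remark 1.1.** In one dimension, and for radial solutions, $\boldsymbol E$ is a gradient. Then (1.1)–(1.2) is equivalent to the other common electroneutral model, in which $\boldsymbol E=-\nabla\phi$ and the current is only required to be divergence free. In general that model allows circulating currents. It is not treated here.

**Related literature.** We refer to [Rub90] for the modelling background. Amann's theory [Ama90] gives local classical solutions of (1.1), and Amann and Renardy [AR94] developed the local theory for electroneutral electrolysis problems with a potential. When electroneutrality is replaced by the Poisson equation, the system becomes semilinear. For that system, global weak solutions exist for any number of species [BFPR14]. Global regularity in three dimensions is known, under suitable boundary conditions, for two species, or for equal diffusivities and valences of equal magnitude [CIL21, Lee21].

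For cross-diffusion systems with an entropy, global weak solutions can be constructed as in [Jün15]. The general regularity theory gives smoothness only outside a small singular set [GS82, BRZ22]. Everywhere regularity has been obtained under special structure conditions, see for instance [Wie92]. Very recently, global classical solutions were obtained for the two-species Shigesada–Kawasaki–Teramoto system [SKT26] and, for restricted classes of data, for ternary Darcy–Maxwell–Stefan diffusion [Bot26]. These works concern other diffusion matrices. We know of no large-data regularity theorem for (1.1) with three ions of general valences and diffusivities.

**Main results and outline of the paper.** Our results hold in every dimension.

- *Regularity for all coefficients.* A weak solution whose total concentration is bounded above and away from zero is smooth, with a gradient bound that does not otherwise depend on the data (Theorem 3.3).
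- *Ternary ion exchange.* The answer to the question above is yes, for all valences, diffusivities and data. Species may be absent from parts of the domain (Theorem 3.5).
- *Free electrolytes.* The answer is also yes if the common ion is the fastest or the slowest of the three and the diffusivities of the two salts are ordered like those of their other ions (Theorem 4.1). For the remaining free electrolytes, and for $f\neq0$ with valences of both signs, we obtain only the continuation criterion of Corollary 3.4.

The proof combines several known tools: the small-oscillation theory of [GS82], an entropy regularized in the spirit of [BRZ22], the invariance conditions of Chueh, Conley and Smoller [CCS77], and Moser's logarithmic test function [Mos64]. Two observations make them work together. First, the eigencurves of (1.1) are either all straight or have no inflection points. Second, a *one-sided* maximum principle suffices for a Liouville theorem, provided that one rescales at almost extremal points by their own regularity radius.

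Section 2 collects notation and known results. Section 3 contains the regularity theorem and its application to ion exchange. Free electrolytes are treated in Section 4.

## 2 Notation and preliminaries

**Constants.** The letter $C$ denotes positive constants that depend on $\Omega$, $f$, the $z_i$ and the $D_i$. Further dependence is indicated by subscripts or stated in the text.

**States and the diffusion matrix.** For $c\in\mathbb R^3$ put
$$
\sigma(c)=\sum_ic_i,\qquad \kappa(c)=\sum_iz_i^2D_ic_i .
$$
The convex set of states and its tangent plane are
$$
\mathcal S=\Big\{c\in[0,\infty)^3\setminus\{0\}:\sum_iz_ic_i=f\Big\},\qquad
Z=\Big\{\xi\in\mathbb R^3:\sum_iz_i\xi_i=0\Big\}.
$$
System (1.1) reads $\partial_tc=\nabla\cdot(A(c)\nabla c)$, where $A(c):Z\to Z$ is given by
$$
(A(c)\xi)_i=D_i\big(\xi_i-z_ic_i\,e(c,\xi)\big),\qquad e(c,\xi)=\frac1{\kappa(c)}\sum_jz_jD_j\xi_j .
\tag{2.1}
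$$
On $\mathcal S$ we have $|e(c,\xi)|\le C|\xi|/\sigma(c)$, so $A$ is bounded. It is smooth and homogeneous of degree zero in $c$.

**Local and ancient solutions.** We write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$ and $Q_r=Q_r(0,0)$. The mean of $u$ over a cylinder $Q$ is $(u)_Q$.

A *local solution* on $Q_R$ is a function $c\in L^2(-R^2,0;W^{1,2}(B_R))$, with values in a compact subset of $\mathcal S$, that solves
$$
\varrho(x)\,\partial_tc=\sum_{\alpha,\beta}\partial_\alpha\big(G_{\alpha\beta}(x)A(c)\partial_\beta c\big)
\tag{2.2}
$$
in distributions. Here $G$ is symmetric and, for some $\delta\le1/2$,
$$
|\varrho-1|+|G-I|+R|\nabla\varrho|+R|\nabla G|\le\delta\quad\text{on }B_R .
$$
We then call the solution *$\delta$-flat*. This notion is preserved by parabolic rescaling and by restriction to smaller cylinders. An *ancient solution* is a function on $\mathbb R^d\times(-\infty,0)$, with values in a compact subset of $\mathcal S$, that is a $0$-flat local solution on every $Q_R$. Local solutions are bounded and have a time derivative in $L^2(W^{-1,2})$, so the usual chain rule applies to smooth functions of $c$.

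The coefficients in (2.2) take care of the boundary. In boundary normal coordinates the Euclidean metric has no mixed terms, so its even extension is Lipschitz. The even extension of a solution with the no-flux condition solves (2.2) for this metric. After a linear change of variables, we obtain $r_0>0$ and uniformly bi-Lipschitz *charts*, centred at the points $x_0\in\overline\Omega$, in which solutions of (1.1)–(1.2) are $Cr$-flat on balls of radius $r\le r_0$.

**Known results.** We use the following facts.

**(K1)** (Local existence [Ama90].) Let $A$ be smooth on an open set $\mathcal O$ of a plane, with spectrum in $\{\operatorname{Re}\lambda>0\}$. Let $p>\max\{d,2\}$, and let $c_0\in W^{1,p}(\Omega)$ map $\overline\Omega$ into $\mathcal O$. Then the no-flux problem for $\partial_tc=\nabla\cdot(A(c)\nabla c)$ has a unique maximal solution
$$
c\in C([0,T^*);W^{1,p}(\Omega))\cap C^\infty(\overline\Omega\times(0,T^*)).
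$$
If $c$ stays bounded in $W^{1,p}(\Omega)$ and its values stay in a compact subset of $\mathcal O$, then $T^*=\infty$.

**(K2)** (Scalar equations [Mos64, Tru68].) Let $\nu$ be measurable and bounded between two positive constants.

- (a) A bounded weak solution of $\partial_tv=\nabla\cdot(\nu\nabla v)$ on $\mathbb R^d\times(-\infty,0)$ is constant.
- (b) Let $v\ge0$ be continuous on $B_1\times(-1,0]$ and satisfy $\partial_tv\ge\nabla\cdot(\nu\nabla v+v\boldsymbol b)-C|\nabla v|$ weakly, with $\boldsymbol b$ bounded. If $v(0,0)=0$, then $v=0$ in $Q_1$.

These follow from the Hölder estimate and the weak Harnack inequality, respectively.

**(K3)** (Schauder estimate [Cam66, Sch96].) Let $v$ solve $\varrho\,\partial_tv=\sum\partial_\alpha(B_{\alpha\beta}\partial_\beta v)$ in $Q_{3/4}$, with $\varrho$ as above. If the $B_{\alpha\beta}$ are Hölder continuous and strongly elliptic with respect to a fixed scalar product, then $\|\nabla v\|_{L^\infty(Q_{1/2})}\le C\|v\|_{L^2(Q_{3/4})}$. The constant depends on the ellipticity and on the Hölder norms.

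We also use an elementary fact, obtained by testing the equation with a mollifier. If a solution of such a system, or of (2.2), satisfies $|\nabla v|\le L$, then on smaller cylinders with the same top
$$
|v(x,t)-v(y,s)|\le CL\big(|x-y|+|t-s|^{1/2}\big).
\tag{2.3}
$$

**A regularized entropy.** The Boltzmann entropy is singular where a species is absent. We use instead
$$
H(c)=\sum_i\frac{s_i\log s_i}{D_i},\qquad s_i=c_i+\eta\,\sigma(c),
$$
and write $H(c|\bar c)=H(c)-H(\bar c)-DH(\bar c)(c-\bar c)$.

**Lemma 2.1.** *There is $\eta\in(0,1)$ such that, for $c\in\mathcal S$ and $\xi\in Z$,*
$$
D^2H(c)(\xi,A(c)\xi)\ge\frac{|\xi|^2}{4\sigma(c)},\qquad
\frac{|\xi|^2}{C\sigma(c)}\le D^2H(c)(\xi,\xi)\le\frac{C|\xi|^2}{\sigma(c)} .
\tag{2.4}
$$
*If $c,\bar c\in\mathcal S$, $\sigma(c)\le M$ and $0<m\le\sigma(\bar c)\le M$, then*
$$
\frac{|c-\bar c|^2}{C_M}\le H(c|\bar c)\le C_m|c-\bar c|^2,\qquad
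|DH(c)-DH(\bar c)|\le C_m\frac{|c-\bar c|}{\sqrt{\sigma(c)}} .
\tag{2.5}
$$

*Proof.* Put $\hat\xi_i=\xi_i+\eta\sigma(\xi)$ and $q=\sum_i\hat\xi_i^2/s_i$. Then
$$
D^2H(\xi,\zeta)=\sum_i\frac{\hat\xi_i\hat\zeta_i}{D_is_i}.
$$
Since $|\xi|\le|\hat\xi|$ and $\eta\sigma\le s_i\le2\sigma$, this gives the second part of (2.4), as well as $|\xi|^2/\sigma\le2q$.

For $\zeta=A(c)\xi$, formula (2.1) gives $\hat\zeta_i/D_i=\hat\xi_i-z_is_ie+\omega_i$, where $|\omega_i|\le C\eta|\xi|$ with $C$ independent of $\eta$. Hence
$$
D^2H(\xi,A\xi)=q-e\sum_iz_i\hat\xi_i+\sum_i\frac{\hat\xi_i\omega_i}{s_i}.
$$
Because $\xi\in Z$, we have $\sum_iz_i\hat\xi_i=\eta\sigma(\xi)\sum_iz_i$. The second term is therefore at most $C\eta q$ in modulus. By Cauchy–Schwarz and $s_i\ge\eta\sigma$, the third is at most $C\sqrt\eta\,q$. For small $\eta$ the sum is at least $q/2$, which proves (2.4).

On the segment $\bar c+\theta(c-\bar c)$, $0\le\theta\le1$, the total concentration is at least $(1-\theta)m$ and at least $2\sqrt{\theta(1-\theta)m\sigma(c)}$. Taylor's formula now gives (2.5). ∎

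By (2.4), the spectrum of $A(c)$ lies in the right half-plane for $c\in\mathcal S$, and its real eigenvalues lie in $[1/C,C]$.

## 3 Regularity and global existence

The following conditions hold from now on.

**Assumption 3.1.**

- **(A1)** *(Domain.)* $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded domain with $C^\infty$ boundary.
- **(A2)** *(Coefficients.)* $D_i>0$, $z_i\in\mathbb R\setminus\{0\}$ and $f\in\mathbb R$ are constants, and $\mathcal S$ contains a state with three positive components.

**Definition 3.2** (Weak solution)**.** A *weak solution* on $(0,T)$ is a function
$$
c\in L^2(0,T;W^{1,2}(\Omega))\cap W^{1,2}(0,T;W^{1,2}(\Omega)^*)
$$
with values in a compact subset of $\mathcal S$, such that $c(0)=c_0$ and
$$
\langle\partial_tc,\varphi\rangle+\int_\Omega A(c)\nabla c:\nabla\varphi\,dx=0
$$
for almost every $t$ and all $\varphi\in W^{1,2}(\Omega;\mathbb R^3)$.

**Theorem 3.3** (Regularity of weak solutions)**.** *Let $0<m<M$, and let $c$ be a weak solution on $(0,T)$ with $m\le\sigma(c)\le M$. Then $c\in C^\infty(\overline\Omega\times(0,T))$ and*
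$$
\|\nabla c(t)\|_{L^\infty(\Omega)}\le C_{m,M}\,(1+t^{-1/2}).
\tag{3.1}
$$
*The constant depends neither on $c_0$ nor on $T$.*

**Corollary 3.4** (Continuation criterion)**.** *Let $p>\max\{d,2\}$, and let $c_0\in W^{1,p}(\Omega)$ map $\overline\Omega$ into $\mathcal S$. Then (1.1)–(1.2) has a unique maximal classical solution in the class of (K1), and it takes values in $\mathcal S$. If $\sigma(c)$ and $1/\sigma(c)$ are bounded on $\overline\Omega\times[0,T^*)$, then $T^*=\infty$, and $c(t)$ converges exponentially in $L^\infty(\Omega)$ to the mean of $c_0$.*

**Theorem 3.5** (Ternary ion exchange)**.** *Suppose that $z_1,z_2,z_3$ and $f$ have the same sign. Then the classical solution of Corollary 3.4 is always global. Moreover, every measurable $c_0:\Omega\to\mathcal S$ has a global weak solution. Every such solution is smooth for $t>0$, satisfies (3.1) with a constant independent of $c_0$, and converges exponentially in $L^\infty(\Omega)$ to the mean of $c_0$.*

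### 3.1 Regularity of weak solutions (proof of Theorem 3.3)

The proof has seven steps.

1. **Energy inequality.**
2. **Small oscillation:** small mean oscillation implies a gradient bound.
3. **Blow-up limits:** rescaling by the regularity radius gives a nonconstant limit.
4. **Barriers:** every compact set of states is touched from one side by a suitable curve.
5. **Strong maximum principle:** an ancient solution that touches this curve at a regular point is constant.
6. **Liouville theorem:** every ancient solution is constant.
7. **Conclusion.**

The constants in Steps 1–3 do not depend on a lower bound for $\sigma(c)$. This will be needed in Section 4.

**Step 1: Energy inequality.** Let $c$ be a local solution on $Q_r$ with $\sigma(c)\le M$, and let $\bar c\in\mathcal S$ satisfy $m\le\sigma(\bar c)\le M$. Let $\chi$ be a standard cutoff that equals one on $Q_{r/2}$ and vanishes near the parabolic boundary of $Q_r$. We test (2.2) with $\chi^2(DH(c)-DH(\bar c))$. Since $G$ is symmetric and $G\ge\frac12 I$, inequality (2.4) gives
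$$
\frac18\int_{Q_r}\chi^2\frac{|\nabla c|^2}{\sigma(c)}
\le\int_{Q_r}\varrho\,H(c|\bar c)\,|\partial_t\chi^2|+C\int_{Q_r}\chi|\nabla\chi|\,|DH(c)-DH(\bar c)|\,|\nabla c| .
$$
By (2.5) and Young's inequality,
$$
\int_{Q_{r/2}}|\nabla c|^2\le\frac{C_{m,M}}{r^2}\int_{Q_r}|c-\bar c|^2 .
\tag{3.2}
$$

**Step 2: Small oscillation.**

**Lemma 3.6.** *For $0<m<M$ there is $\varepsilon_0>0$ with the following property. Let $c$ be an $\varepsilon_0$-flat local solution on $Q_r$ with $\sigma(c)\le M$. Let $\bar c\in\mathcal S$ satisfy $m\le\sigma(\bar c)\le M$, and suppose that*
$$
\varepsilon^2:=\big(|c-\bar c|^2\big)_{Q_r}\le\varepsilon_0^2 .
$$
*Then $r\|\nabla c\|_{L^\infty(Q_{r/2})}\le C_{m,M}\,\varepsilon$.*

*Proof.* We may take $r=1$. All constants may depend on $m$ and $M$. Write $X(Q)=(|c-(c)_Q|^2)_Q$. We claim that there are $\tau\in(0,1/4)$ and $\varepsilon_1>0$ such that
$$
X(Q_\tau)\le\tau X(Q_1)
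\tag{3.3}
$$
whenever $c$ is $\varepsilon_1$-flat, $\sigma(c)\le M$, $\sigma((c)_{Q_1})\ge m/2$ and $X(Q_1)\le\varepsilon_1^2$.

Fix $\tau$ and suppose that no $\varepsilon_1$ works. Then there are solutions $c^n$ that violate (3.3), whose flatness and whose oscillation $X_n=X(Q_1)$ tend to zero. Along a subsequence, their means converge to a state $c^\circ$ with $m/2\le\sigma(c^\circ)\le M$. Set
$$
v^n=\frac{c^n-(c^n)_{Q_1}}{\sqrt{X_n}} .
$$
By (3.2), $v^n$ is bounded in $L^2(W^{1,2})$ on $Q_{1/2}$. By (2.2), $\partial_t(\varrho_nv^n)$ is bounded in $L^2(W^{-1,2})$ there. The Aubin–Lions lemma gives a subsequence with $v^n\to v$ in $L^2(Q_{1/2})$. Since $A(c^n)\to A(c^\circ)$ boundedly and in measure, $\partial_tv=A(c^\circ)\Delta v$.

By (2.4), this system is strongly elliptic for the scalar product $D^2H(c^\circ)$, uniformly in $c^\circ$. So (K3) and (2.3) give $(|v-(v)_{Q_\tau}|^2)_{Q_\tau}\le C_0\tau^2$, with $C_0$ independent of $\tau$. On the other hand, this quantity is at least $\tau$. Choosing $\tau<1/C_0$ proves the claim.

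Now let $P\in\overline{Q}_{3/4}$ and $\varepsilon_0$ be small. We iterate (3.3), starting from $Q_{1/4}(P)$. At the $k$-th step the mean moves by at most $C\varepsilon\tau^{k/2}$, so its total concentration stays above $m/2$. We obtain $X(Q_s(P))\le C\varepsilon^2s$ for $s\le1/4$.

By Campanato's criterion, $c-\bar c$ has parabolic $C^{1/2}$ norm at most $C\varepsilon$ on $Q_{3/4}$. Hence $A(c)$ is Hölder continuous and close to $A(\bar c)$. The lemma follows from (K3), applied to $c-\bar c$ with the scalar product $D^2H(\bar c)$. ∎

**Step 3: Blow-up limits.** The *regularity radius* of a solution at a point $P$ is
$$
\mathfrak r(P)=\sup\big\{r>0:\ r\|\nabla c\|_{L^\infty(Q_r(P))}\le1\big\}.
$$
Here only cylinders in the domain of $c$ are allowed, and $\sup\emptyset=0$. If $\mathfrak r(P)>0$, then $c(P)$ is well defined by (2.3). If $c$ is defined on $Q_4$ and $\mathfrak r(0,0)=1$, then
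$$
\|\nabla c\|_{L^\infty(Q_1)}\le1,\qquad\|\nabla c\|_{L^\infty(Q_2)}>\tfrac12 .
\tag{3.4}
$$

**Lemma 3.7.** *Let $c^n$ be $\delta_n$-flat local solutions on $Q_{R_n}$, with $\delta_n\to0$, $R_n\to\infty$ and $\sigma(c^n)\le M$. Then a subsequence converges to a function $c^\infty$ in $L^2(Q_R)$ for every $R$, with weakly converging gradients. Moreover:*

- *(a) If all $c^n$ take values in one compact set $K\subset\mathcal S$, then $c^\infty$ is an ancient solution with values in $K$.*
- *(b) If each $c^n$ has $\mathfrak r(0,0)=1$ and $\sigma(c^n(0,0))\ge m>0$, then $|\nabla c^\infty|\le1$ on $Q_1$, $c^n(0,0)\to c^\infty(0,0)$, and $c^\infty$ is not constant.*

*Proof.* The convergence follows from (3.2), with any fixed admissible $\bar c$, and the Aubin–Lions lemma. In case (a), $A(c^n)\to A(c^\infty)$ boundedly and in measure, so we can pass to the limit in (2.2).

In case (b), the convergence is uniform on $\overline Q_{1/2}$ by (3.4) and (2.3). If $c^\infty$ were constant, then $c^n-c^n(0,0)$ would tend to zero in $L^2(Q_4)$. Lemma 3.6 would give $\|\nabla c^n\|_{L^\infty(Q_2)}\to0$, contradicting (3.4). ∎

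**Step 4: Barriers.** This step uses the specific form of (1.1). Derivatives are taken within the plane $\Pi=\{\sum_iz_ic_i=f\}$.

**Lemma 3.8.** *Let $K\subset\mathcal S$ be compact and nonempty. There is a smooth function $F$ on $\Pi$, with $\min_KF=0$ and $DF\ne0$, such that for $c\in K$ and $\xi\in Z$*
$$
DF(c)A(c)\xi=\Lambda(c)\,DF(c)\xi+F(c)\,\ell(c)\xi,
\tag{3.5}
$$
$$
D^2F(c)(\xi,A(c)\xi)\le C_K|\xi|\,|DF(c)\xi| .
\tag{3.6}
$$
*Here $\Lambda>0$ and the linear form $\ell$ depend continuously on $c$.*

*Proof.* *Case 1: $K$ meets an edge $\{c_i=0\}$.* Take $F=c_i$. Then (3.5) is (2.1), with $\Lambda=D_i$, and (3.6) is trivial.

*Case 2: two diffusivities coincide.* Let $D_j=D_k$, and let $i$ be the third index. For $\xi\in Z$ we have $\sum_lz_lD_l\xi_l=z_i(D_i-D_j)\xi_i$. Therefore
$$
(A\xi)_i=\big((1-t_i)D_i+t_iD_j\big)\xi_i,\qquad t_i=\frac{z_i^2D_ic_i}{\kappa}\in[0,1].
$$
Take $F=c_i-\min_Kc_i$.

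*Case 3: the $D_i$ are distinct and all states in $K$ have positive components.* At such a state, the secular equation
$$
\sum_i\frac{z_i^2D_ic_i}{D_i-\lambda}=0
\tag{3.7}
$$
has one simple root in each of the two gaps between the $D_i$. The roots depend smoothly on $c$. For a root $\lambda$, put
$$
r_i=\frac{z_iD_ic_i}{D_i-\lambda}\ne0 .
$$
By (3.7), $r\in Z$ and $e(c,r)=1$. Hence $(Ar)_i=D_ir_i-z_iD_ic_i=\lambda r_i$. So the two roots are the eigenvalues of $A$. We fix one of them, $\lambda$, with its eigenvector $r$, and call the other eigenpair $(\Lambda,r')$.

Let a dot denote differentiation along the vector field $r$. Then
$$
\dot r_i=r_i\,\frac{z_iD_i+\dot\lambda}{D_i-\lambda}.
\tag{3.8}
$$
If $\dot r=sr$ at one state, then $z_iD_i+\dot\lambda=s(D_i-\lambda)$ for all $i$. The three points $(D_i,z_iD_i)$ are then collinear.

Conversely, suppose that they are collinear, and write $z_iD_i=s(D_i-\lambda)+s'$. Then (3.8) becomes
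$$
\dot r_i=sr_i+(s'+\dot\lambda)\frac{r_i}{D_i-\lambda}.
$$
Both $r$ and $\dot r$ belong to $Z$, whereas $\sum_iz_ir_i/(D_i-\lambda)>0$. Hence $s'+\dot\lambda=0$ and $\dot r=sr$. Collinearity does not depend on the state. We conclude that *$\dot r$ is parallel to $r$ either at every positive state or at none.*

Next we construct a first integral of $r$. Use $(c_1,c_2)$ as coordinates on $\Pi$, and let $K'$ be the convex hull of $K$. Choose $\Theta\in C_c^\infty(\Pi)$ that equals $r_2/r_1$ near $K'$. Let $F_0(c)$ be the value at $c_1=0$ of the solution of $dc_2/dc_1=\Theta$ through $c$. Then $F_0$ is smooth, $\partial F_0/\partial c_2>0$, and $DF_0\,r=0$ near $K'$. Differentiating the last identity along $r$ gives
$$
D^2F_0(r,r)=-DF_0\,\dot r .
$$
On the connected set $K'$, this function vanishes either everywhere or nowhere. Replacing $F_0$ by $-F_0$ if necessary, we have $D^2F_0(r,r)\le0$ on $K'$.

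Take $F=F_0-\min_KF_0$. Identity (3.5), with $\ell=0$, holds for $\xi=r$ and for $\xi=r'$, hence for all $\xi$. If $\xi=\alpha r+\alpha'r'$, then $|\alpha'|\le C_K|DF\,\xi|$ and
$$
D^2F(\xi,A\xi)\le\lambda\alpha^2D^2F(r,r)+C_K|\xi||\alpha'| .
$$
This proves (3.6). ∎

**Step 5: Strong maximum principle.**

**Lemma 3.9.** *Let $K$ and $F$ be as in Lemma 3.8. Let $c$ be an ancient solution with values in $K$, such that $|\nabla c|\le1$ on $Q_1$ and $F(c(0,0))=0$. Then $c$ is constant.*

*Proof.* Constants may depend on $K$. Put $v=F(c)\ge0$. The chain rule, (3.5) and (3.6) give
$$
\partial_tv\ge\nabla\cdot(\Lambda\nabla v+v\boldsymbol b)-C|\nabla c||\nabla v|,\qquad|\boldsymbol b|\le C|\nabla c| .
\tag{3.9}
$$
By (K2)(b), $v=0$ in $Q_1$.

Outside $Q_1$ we only know that $\nabla c$ is locally square integrable, and we need another argument. Let $L_\varepsilon=\log(1+v/\varepsilon)$ and $\chi\in C_c^\infty(\mathbb R^d)$. We test (3.9) with $\chi^2/(v+\varepsilon)$ and use Young's inequality. For $-T<s<t<0$ this yields
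$$
\int\chi^2L_\varepsilon(s)+\frac1C\int_s^t\!\!\int\chi^2|\nabla L_\varepsilon|^2
\le\int\chi^2L_\varepsilon(t)+C\int_{-T}^0\!\int\big(\chi^2|\nabla c|^2+|\nabla\chi|^2\big).
\tag{3.10}
$$
The last term is finite and independent of $\varepsilon$.

As $\varepsilon\to0$, the functions $L_\varepsilon/|\log\varepsilon|$ converge boundedly to $\mathbf 1_{\{v>0\}}$. Dividing (3.10) by $|\log\varepsilon|^2$, we see that their gradients tend to zero in $L^2_{\rm loc}$. So $\mathbf 1_{\{v>0\}}$ depends only on $t$. Dividing (3.10) by $|\log\varepsilon|$, we see that it is nondecreasing. It vanishes for $t\in(-1,0)$, and therefore $v=0$ almost everywhere.

It follows that every $\partial_\alpha c$ lies almost everywhere on the line $\ker DF(c)$. Since $F(c)=0$, this line is invariant under $A(c)$ by (3.5). Thus $A(c)\nabla c=\nu\nabla c$, with a measurable eigenvalue $\nu\in[1/C,C]$. Each component of $c$ solves $\partial_tc_i=\nabla\cdot(\nu\nabla c_i)$, and is constant by (K2)(a). ∎

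**Step 6: Liouville theorem.**

**Proposition 3.10.** *Every ancient solution is constant.*

*Proof.* Suppose that $c$ is not constant. Let $K$ be its essential range, take $F$ from Lemma 3.8, and choose $c^*\in K$ with $F(c^*)=0$. Since $c^*$ is in the essential range, there are Lebesgue points $P_n=(x_n,t_n)$ of $c$, with respect to parabolic cylinders, such that $c(P_n)\to c^*$. By Lemma 3.6, $\mathfrak r_n:=\mathfrak r(P_n)>0$.

We also have $\mathfrak r_n<\infty$. Otherwise $c$ would equal a constant $\bar c$ for $t<t_n$, so that $(|c-\bar c|^2)_{Q_R}\le C_K|t_n|/R^2$. Lemma 3.6 with $R\to\infty$ would then show that $c$ is constant.

We apply Lemma 3.7 to
$$
c^n(x,t)=c(x_n+\mathfrak r_nx,\ t_n+\mathfrak r_n^2t).
$$
The limit is a nonconstant ancient solution with values in $K$. Its gradient is bounded by one on $Q_1$, and its value at the origin is $c^*$. This contradicts Lemma 3.9. ∎

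**Step 7: Conclusion.** Let $\varepsilon_0$ be as in Lemma 3.6. For $P=(x_0,t_0)\in\overline\Omega\times(0,T)$, put $R=\min\{r_0,\sqrt{t_0}\}$ and work in the chart at $x_0$. We claim that there is $\theta\in(0,1)$, independent of $c$, $T$ and $P$, such that $c$ is $\varepsilon_0$-flat on $Q_{\theta R}(P)$ and
$$
X(Q_{\theta R}(P))\le\varepsilon_0^2 .
$$

Flatness holds for all small $\theta$. If the claim failed, there would be $\theta_n\to0$, together with solutions and points that violate the inequality. We rescale the corresponding cylinders to $Q_1$. The rescaled solutions are $C\sqrt{\theta_n}$-flat on $Q_{1/\sqrt{\theta_n}}$ and take values in $\mathcal S\cap\{m\le\sigma\le M\}$. By Lemma 3.7(a), a subsequence converges to an ancient solution with $X(Q_1)\ge\varepsilon_0^2$. This contradicts Proposition 3.10.

Lemma 3.6 now gives $|\nabla c|\le C_{m,M}/R$ on $Q_{\theta R/2}(P)$, which proves (3.1). In particular $c$ is Hölder continuous. Near each point, the system is therefore strongly elliptic for a constant scalar product, and the boundary condition reduces to $\partial_{\boldsymbol n}c=0$. The usual linear Schauder bootstrap gives smoothness. ∎

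### 3.2 Global existence (proofs of Corollary 3.4 and Theorem 3.5)

*Proof of Corollary 3.4.* Let $\mathcal O\subset\Pi$ be the open set where $\kappa>0$ and the spectrum of $A$ lies in the right half-plane. It contains $\mathcal S$, so (K1) applies.

Each $c_i$ solves a linear equation with drift $\boldsymbol E\in C([0,T^*);L^p(\Omega))$. Testing it with the negative part $u$ of $c_i$ gives
$$
\frac12\frac d{dt}\|u\|_{L^2}^2+D_i\|\nabla u\|_{L^2}^2\le C\|\boldsymbol E\|_{L^p}\|u\|_{L^{2p/(p-2)}}\|\nabla u\|_{L^2}.
$$
Since $p>d$, the Gagliardo–Nirenberg and Gronwall inequalities yield $u=0$. Hence $c$ takes values in $\mathcal S$.

Suppose that $m\le\sigma(c)\le M$ on $[0,T^*)$. Then (3.1) bounds $c$ in $W^{1,p}(\Omega)$, and $T^*=\infty$ by (K1). Let $\bar c$ be the mean of $c_0$, which is conserved. By (2.4), (2.5) and Poincaré's inequality,
$$
\frac d{dt}\int_\Omega H(c|\bar c)\le-\frac1{4M}\int_\Omega|\nabla c|^2\le-\frac1{C_{m,M}}\int_\Omega H(c|\bar c).
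\tag{3.11}
$$
So $c-\bar c$ decays exponentially in $L^2(\Omega)$. Interpolation with (3.1) gives exponential decay in $L^\infty(\Omega)$. ∎

*Proof of Theorem 3.5.* Here $\mathcal S$ is a compact triangle, on which
$$
\frac{|f|}{\max_i|z_i|}\le\sigma\le\frac{|f|}{\min_i|z_i|}.
$$
Thus Corollary 3.4 applies to every classical solution, and Theorem 3.3 and (3.11) apply to every weak solution.

Given a measurable $c_0$, we approximate it in $L^2(\Omega)$ by smooth $\mathcal S$-valued functions. By (3.11) and the equation, the corresponding global solutions are bounded in the space of Definition 3.2 for every $T$. By the Aubin–Lions lemma, a subsequence converges to a global weak solution with datum $c_0$. ∎

## 4 Free electrolytes

Now let $f=0$. Let the ions $1$ and $2$ have the same sign, so that $3$ is the common ion of the two salts. The state space is a cone, and bounds on $\sigma$ are no longer automatic. The salt formed by the ions $i$ and $3$ has the Nernst diffusivity
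$$
a_i=\frac{(z_i-z_3)D_iD_3}{z_iD_i-z_3D_3},\qquad i=1,2,
$$
which is a weighted mean of $D_i$ and $D_3$.

**Theorem 4.1** (Free electrolytes)**.** *Suppose, after exchanging the labels $1$ and $2$ if necessary, that*
$$
D_2\text{ lies strictly between }D_1\text{ and }D_3,\qquad(a_2-a_1)(D_2-D_1)>0 .
\tag{4.1}
$$
*Let $c_0$ be as in Corollary 3.4, with positive components on $\overline\Omega$. Then the classical solution is global and converges exponentially in $L^\infty(\Omega)$ to the mean of $c_0$.*

**Remark 4.2.** If $z_1=z_2$ and the $D_i$ are distinct, (4.1) only asks that the common ion be the fastest or the slowest. With the usual diffusivities in water, (4.1) holds for NaCl–KCl, LiCl–NaCl and CaCl₂–NaCl. It fails for NaCl–HCl, for which we have no upper bound on $\sigma$.

*Proof.* By Corollary 3.4, it suffices to bound $\sigma$ above and below on $[0,T^*)$. Put
$$
w(c)=\sum_i\frac{c_i}{D_i},\qquad a=\frac\sigma w .
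$$
Then $w$ is comparable to $\sigma$. Since $f=0$, formula (2.1) gives
$$
w(A(c)\xi)=\sigma(\xi),\qquad\text{and hence}\qquad\partial_tw=\Delta\sigma .
\tag{4.2}
$$
Every state splits uniquely as $c=c^{(1)}+c^{(2)}$, where $c^{(i)}$ is neutral and contains only the ions $i$ and $3$. We have $\sigma(c^{(i)})=a_iw(c^{(i)})$. As $a_1\ne a_2$, the pair $(w,\sigma)$ is a system of linear coordinates on $Z$. For positive states, $a$ ranges over the open interval between $a_1$ and $a_2$.

**The eigenvalues.** By (3.7), the characteristic polynomial of $A(c)$ is
$$
\frac1\kappa\sum_iz_i^2D_ic_i\prod_{j\ne i}(\lambda-D_j)=(1-\vartheta)\,p_1(\lambda)+\vartheta\,p_2(\lambda),
$$
where
$$
p_1=(\lambda-a_1)(\lambda-D_2),\qquad p_2=(\lambda-a_2)(\lambda-D_1),\qquad\vartheta=\frac{\kappa(c^{(2)})}{\kappa(c)} .
$$
The weight $\vartheta$ is a fractional linear function of $a$, and it goes from $0$ to $1$ as $a$ goes from $a_1$ to $a_2$.

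By (4.1), both roots of $p_1$ lie strictly between the roots of $p_2$. So for $0<\vartheta<1$ one eigenvalue, $\lambda^\flat$, lies between $D_1$ and the nearer root of $p_1$. The other, $\lambda^\sharp$, lies between $a_2$ and the nearer root of $p_1$. At both eigenvalues $p_2<0<p_1$, so they move apart when $\vartheta$ increases. Consequently
$$
\frac{d\lambda^\flat}{da}<0<\frac{d\lambda^\sharp}{da}.
\tag{4.3}
$$

We claim that $a$ lies strictly between the two eigenvalues. For $\xi,\zeta\in Z$,
$$
\sum_i\frac{\xi_i(A\zeta)_i}{D_ic_i}=\sum_i\frac{\xi_i\zeta_i}{c_i}.
$$
So $A$ is self-adjoint for the scalar product with weights $1/(D_ic_i)$, and $a$ is its Rayleigh quotient at $\xi=c$. If $a$ were an eigenvalue, we would have $A(c)c=ac$, that is, $1=a/D_i+e(c,c)z_i$ for all $i$. Then $\sigma=aw$ on all of $Z$, contradicting $a_1\ne a_2$. This proves the claim. In particular, $\lambda^\sharp$ lies strictly between $a$ and $a_2$.

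**Two maximum principles.** For $\lambda=\lambda^\flat$ or $\lambda^\sharp$, define
$$
R=\log w+g(a),\qquad g'(a)=\frac1{a-\lambda(a)},
$$
and denote these functions by $R^\flat,g^\flat$ and $R^\sharp,g^\sharp$. By (4.2), the eigenvector for $\lambda$ is $r=(1,\lambda)$ in the coordinates $(w,\sigma)$. The derivative of $a$ along $r$ is $(\lambda-a)/w$, so $DR\,r=0$. Differentiating once more along $r$,
$$
D^2R(r,r)=-\frac{\partial R}{\partial\sigma}\,\lambda'(a)\,\frac{\lambda-a}w=\frac{\lambda'(a)}{w^2}.
$$

By (4.3) and the last paragraph of the proof of Lemma 3.8, both $R^\flat$ and $-R^\sharp$ satisfy (3.5), with $\ell=0$, and (3.6) on compact sets of positive states. The components of $c$ remain positive, by the maximum principle for their linear equations. Hence $R^\flat(c)$ and $-R^\sharp(c)$ satisfy (3.9) with $\boldsymbol b=0$ and a homogeneous Neumann condition, on every compact subinterval of $(0,T^*)$. Their minima over $\overline\Omega$ are therefore nondecreasing. With a constant $C_0$ that depends on $c_0$, we obtain
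$$
\log w+g^\flat(a)\ge-C_0,\qquad\log w+g^\sharp(a)\le C_0\qquad\text{on }\overline\Omega\times[0,T^*).
\tag{4.4}
$$

The function $g^\flat$ increases as $a$ moves towards $a_2$. Its derivative is bounded near $a_2$, because $|a-\lambda^\flat|\ge|a-a_1|$. So $g^\flat$ is bounded above, and (4.4) gives a positive lower bound for $w$.

The function $g^\sharp$ increases as $a$ moves away from $a_2$. It is thus bounded below on $\{|a-a_2|\ge\delta\}$ for each $\delta>0$. By (4.4), there is a bounded function $\omega$ such that
$$
|a-a_2|\le\omega(w),\qquad\omega(s)\to0\ \text{ as }s\to\infty .
\tag{4.5}
$$

**The upper bound.** Suppose that $w$ is unbounded. Then there are points $P_n=(x_n,t_n)$, with $t_n$ bounded away from zero, such that
$$
M_n:=w(P_n)=\max_{\overline\Omega\times[0,t_n]}w\to\infty .
$$
Since $f=0$ and $A$ is homogeneous of degree zero, $c/M_n$ is again a solution. Let $\mathfrak r_n>0$ be its regularity radius at $P_n$, in the chart at $x_n$. At time $t_n$ we have $w\ge M_n/2$ on a ball of radius $\mathfrak r_n/C$. Because $\int_\Omega w$ is conserved, $\mathfrak r_n\to0$.

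We rescale $c/M_n$ around $P_n$ by the factor $\mathfrak r_n$ and call the result $c^n$. We have $\sigma(c^n)\le\max_iD_i$ and $\sigma(c^n(0,0))\ge\min_iD_i$. So Lemma 3.7(b), with $R_n=\mathfrak r_n^{-1/2}$, gives a bounded nonconstant limit $c^\infty$. By (4.5),
$$
|\sigma(c^n)-a_2w(c^n)|\le\frac1{M_n}\sup_{s\le M_n}s\,\omega(s)\to0 .
$$
Hence $\sigma(c^\infty)=a_2w(c^\infty)$. Passing to the limit in (4.2), written in the chart, we find that $w(c^\infty)$ is a bounded solution of $\partial_tw=a_2\Delta w$ on $\mathbb R^d\times(-\infty,0)$. It is therefore constant, and so is $\sigma(c^\infty)$. Since $(w,\sigma)$ are coordinates on $Z$, the limit $c^\infty$ is constant. This contradiction completes the proof. ∎
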